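\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exam}[lem]{Example}
\newtheorem{remark}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mon}[1]{\mathcal{V}(#1)}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Endo}{End}

\begin{document}
\title[Refinement monoids that force valuations]{Refinement monoids that force noncommutative valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E50; Secondary 16D70, 16K40, 16W60, 20M14}
\keywords{von Neumann regular ring, refinement monoid, realization problem, index, division ring, valuation}

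\begin{abstract}
For each nontrivial countable group $G$ we construct a countable conical
refinement monoid $M_G$ with the following property: a von Neumann regular ring
whose monoid of finitely generated projective modules is $M_G$ has a factor
$M_n(D)$, where $D$ is a division ring and $D^\times$ maps onto $G$. If $G$ is
free of rank two, then $D$ has a valuation whose value group maps onto $G$, and
$D$ contains a free group algebra. Hence, over every field, the realization
problem has a negative answer for regular algebras whose simple Artinian
factors are finite-dimensional over their centres. The unrestricted problem is
not settled here.
\end{abstract}
\maketitle

\section*{Introduction}

The direct sum decompositions of the finitely generated projective modules over
a ring $R$ are recorded by the abelian monoid $\mon{R}$ of their isomorphism
classes. Ara and Brustenga \cite{AB} showed that the monoid of any column-finite
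quiver has the form $\mon{R}$ for a von Neumann regular algebra $R$ over any
given field. The same has since been proved for all finitely generated conical
refinement monoids \cite{ABP} and, recently, for all countable super adaptable
monoids \cite{ABCPV}.

Here a monoid is \emph{conical} if a sum can vanish only when its terms do. It
is a \emph{refinement monoid} if, whenever $x_1+x_2=y_1+y_2$, some $2\times2$
matrix over it has row sums $x_1,x_2$ and column sums $y_1,y_2$. Both
properties hold in $\mon{R}$ when $R$ is regular \cite[Theorem 2.8]{vnrr}, and
the results above are partial answers to the following question; see
\cite{survey}.

\medskip

\noindent{\bf Realization Problem.} Does every countable conical refinement
monoid occur as $\mon{R}$ for a von Neumann regular ring $R$?

\medskip

There are counterexamples of cardinality $\aleph_2$ \cite{Wehisrael}. In the
countable case, the obstruction that has been studied concerns the base field.
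Some countable monoids are not realized by regular algebras over uncountable
fields \cite[Section 4]{survey}. This obstruction can disappear when the field
is changed: the principal example is realized over every countable field
\cite{AG}.

In this paper we find an obstruction which is independent of the base field.
We show that \emph{every countable group can be encoded in a countable
refinement monoid, in such a way that any regular ring realizing the monoid must
reproduce the group}. More precisely, for every nontrivial countable group $G$
there is a countable conical refinement monoid $M_G$ such that a regular ring
$R$ with $\mon{R}\cong M_G$ has exactly one nonzero proper ideal $I$, and
\[
R/I\cong M_n(D),\qquad D^\times\twoheadrightarrow G,
\]
for some division ring $D$ (Theorem \ref{main}). When $G$ is free of rank two,
the epimorphism also constrains the addition of $D$. It factors through a
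valuation, and $D$ contains the group algebra of $G$ over its centre
(Theorem \ref{mainfree}). So $D$ cannot be a field, a finite-dimensional
division algebra, or the quotient division ring of a Weyl algebra. A
construction which produces only such division rings cannot solve the
Realization Problem.

This falls short of a solution of the problem itself. Division rings with the
required properties exist, and we do not know whether $M_G$ is realized by a
regular ring. For nonabelian $G$ the monoid $M_G$ is not separative
(Proposition \ref{nonsep}), so a ring realizing it would in particular answer
the separativity problem of \cite{agop}.

Our tool is an index with values in an arbitrary group. It refines the usual
index of a unit modulo an ideal, for which see \cite{MM} and \cite{Perera}. The
monoids are built by freely adjoining refinement matrices, as in Wehrung's
embedding theorem \cite{Wehsemforum}; the point to be proved is that every
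index survives this operation. The use of commuting elements to study quotients
of $D^\times$ goes back to Segev \cite{Segev}, and was developed into a source
of valuations in \cite{RSS} and \cite{ERS}. Our passage from Lemma \ref{rigid}
to a valuation ring adapts the theory of rigid elements in commutative fields
\cite{Ware}, \cite{AEJ}, \cite[Section 2.2]{EP}.

The paper is organized as follows. Section 1 defines indices and shows that
they induce homomorphisms on $D^\times$. In Section 2 we construct the monoids
$M_G$. Section 3 treats division rings whose multiplicative group has a
nonabelian free quotient. These results are combined in Section 4.

\section{A noncommutative index for regular rings}

Rings are unital, modules are right modules, and monoids are abelian and
written additively. In a monoid $M$ we write $x\le y$ if $x+z=y$ for some $z$.
An element $u$ is an \emph{order-unit} if every element lies below a multiple of
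$u$. An \emph{o-ideal} is a submonoid $J$ such that $x\le y\in J$ implies
$x\in J$. We write $\Z^+$ for the monoid of non-negative integers.

\begin{defi}
A \emph{ranked monoid} $(M,u,\rho)$ consists of a monoid $M$, an order-unit $u$
and a homomorphism $\rho\colon M\to\Z^+$ with $\rho(u)=1$. We call $\rho(x)$
the \emph{rank} of $x$. A \emph{triple} of $M$ is an element $(w,a,b)\in M^3$
such that
\[
w+a=u=w+b\qquad\text{and}\qquad\rho(w)=1 .
\]
\end{defi}

Note that $\rho(a)=\rho(b)=0$ in any triple.

\begin{defi}
Let $G$ be a group. A \emph{$G$-valued index} on a ranked monoid is a map
$\chi$ from its set of triples to $G$ which satisfies the following conditions.
\begin{enumerate}
\item[(I1)] $\chi(w,a,b)\,\chi(w,b,c)=\chi(w,a,c)$ for all triples $(w,a,b)$ and
$(w,b,c)$.
\item[(I2)] $\chi(w+d,a,b)=\chi(w,d+a,d+b)$ whenever $(w+d,a,b)$ is a triple and
$\rho(w)=1$.
\end{enumerate}
\end{defi}

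It follows from (I1) that $\chi(w,a,a)=1$ and $\chi(w,b,a)=\chi(w,a,b)^{-1}$.

\begin{exam}\label{classical}
The map $(w,a,b)\mapsto[a]-[b]$ is an index with values in the Grothendieck
group of $\rho^{-1}(0)$. Up to sign, it corresponds to the classical index of a
Fredholm element.
\end{exam}

For the rest of this section, $R$ is a regular ring and
$\rho\colon\mon{R}\to\Z^+$ is a homomorphism with $\rho([R])=1$. Thus
$(\mon{R},[R],\rho)$ is a ranked monoid. We use freely that the principal right
ideals of $R$ are direct summands of $R$, and that they are closed under finite
sums and intersections \cite[Theorems 1.1 and 2.3]{vnrr}. A principal right
ideal $A$ will be called \emph{large} if $\rho([A])=1$.

\begin{lem}\label{large}
Set $I=\{x\in R\mid\rho([xR])=0\}$.
\begin{enumerate}[(i)]
\item $I$ is an ideal and $D=R/I$ is a division ring.
\item The right annihilator of an element of $I$ is large.
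\item The intersection of two large right ideals is large.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $x,y,r\in R$ we have $[(x+y)R]\le[xR]+[yR]$, $[xrR]\le[xR]$ and
$[rxR]\le[xR]$. So $I$ is an ideal, and $1\notin I$. If $x\notin I$, write
$xR=eR$ with $e$ idempotent. Then $1-e\in I$, so $x$ is right invertible
modulo $I$.

(ii) The right annihilator of $x$ is a direct summand of $R$ with a complement
isomorphic to $xR$.

(iii) If $A$ and $B$ are large, then $A/(A\cap B)\cong(A+B)/B$ is a direct
summand of $R/B$, and so has rank $0$.
\end{proof}

\begin{theor}\label{indexhom}
Let $\chi$ be a $G$-valued index on $(\mon{R},[R],\rho)$. Then there is a group
homomorphism $\ind\colon D^\times\to G$ whose image is the set of values
of $\chi$.
\end{theor}

\begin{proof}
Let $x\in R\setminus I$. Call a large right ideal $A$ \emph{admissible} for $x$
if left multiplication by $x$ is injective on $A$. Any complement of the right
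annihilator of $x$ is admissible. If $A$ is admissible, then $xA$ is a principal
right ideal isomorphic to $A$, and we may put
\[
\ind(x,A)=\chi\bigl([A],[R/xA],[R/A]\bigr).
\]

Suppose that $A'\subseteq A$ is large, and write $A=A'\oplus C$. Then
\[
[R/A']=[C]+[R/A]\qquad\text{and}\qquad[R/xA']=[C]+[R/xA],
\]
so $\ind(x,A')=\ind(x,A)$ by (I2). By Lemma \ref{large}(iii), the element
$\ind(x)=\ind(x,A)$ is independent of $A$. If $x-y\in I$, then by Lemma
\ref{large}(ii) and (iii) we can choose $A$ inside the right annihilator of
$x-y$. In that case $A$ is admissible for $y$ too, and $xA=yA$. Hence $\ind(x)$
depends only on the image of $x$ in $D^\times$.

Now let $x,y\in R\setminus I$ and let $A$ be admissible for $xy$. Then $A$ is
admissible for $y$, and $yA$ is admissible for $x$. With $w=[A]=[yA]$, condition
(I1) gives
\[
\ind(xy)=\chi\bigl(w,[R/xyA],[R/yA]\bigr)\,\chi\bigl(w,[R/yA],[R/A]\bigr)
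=\ind(x)\ind(y).
\]

Finally, let $(w,a,b)$ be a triple. There are decompositions
$R=B\oplus B'=A\oplus A'$ with $[A]=[B]=w$, $[B']=a$ and $[A']=b$. An
isomorphism $A\to B$, extended by zero on $A'$, is left multiplication by some
$x\in R$. We have $x\notin I$ and $\ind(x)=\chi(w,a,b)$.
\end{proof}

\section{Construction of the monoids}

In this section $G$ is a fixed countable group. We start from a monoid with a
surjective $G$-valued index, and we enlarge it step by step to a refinement
monoid.

\begin{defi}
An \emph{indexed monoid} is a countable conical ranked monoid $(M,u,\rho)$,
together with a $G$-valued index $\chi$, such that
\begin{equation}\label{arch}
\text{for each nonzero $x\in M$ there is $n\ge1$ with $nx\not\le u$.}
\end{equation}
A \emph{morphism} of indexed monoids is a monoid homomorphism preserving $u$,
$\rho$ and $\chi$.
\end{defi}

\begin{lem}\label{start}
There is an indexed monoid $M_0$ whose index takes every value in $G$.
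\end{lem}

\begin{proof}
Let $M_0$ have generators $u$ and $w_g,a_g,b_g$ for $g\in G$, with relations
\[
u=w_g+a_g=w_g+b_g\qquad(g\in G).
\]
Give $u$ and the $w_g$ rank $1$, and the other generators rank $0$. No relation
applies to the empty word or to one of the letters $w_g,a_g,b_g$. The only words
representing $u$ are those displayed above. Thus $M_0$ is conical and satisfies
\eqref{arch}, and its triples are $(u,0,0)$ and the $(w_g,x,y)$ with
$x,y\in\{a_g,b_g\}$.

Put $\chi(w_g,a_g,b_g)=g$ and $\chi(w_g,b_g,a_g)=g^{-1}$, and let $\chi$ be $1$
on the remaining triples. Then (I1) holds. An instance of (I2) with $d\ne0$ has
$a=b=0$, so both of its sides are $1$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{refine}
Let $M$ be an indexed monoid and suppose that $x_1+x_2=y_1+y_2$ in $M$. Then
there is a morphism of indexed monoids $M\to M'$ such that this equation has a
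refinement in $M'$.
\end{prop}

\begin{proof}
If one of the four elements is zero, there is a refinement in $M$. So assume
that they are all nonzero.

\emph{Step 1: the monoid $M'$.} Let $F$ be the free abelian monoid on four
\emph{letters} $e_{11},e_{12},e_{21},e_{22}$. Give $e_{11},e_{22}$ degree $1$ and
$e_{12},e_{21}$ degree $-1$. A \emph{line} is a sum of two letters of opposite
degrees. The lines are
\[
L_i=e_{i1}+e_{i2}\qquad\text{and}\qquad L'_j=e_{1j}+e_{2j}\qquad(i,j=1,2).
\]
They generate the submonoid $F_0$ of elements of degree $0$. The integer
relations among the lines are the multiples of $L_1+L_2=L'_1+L'_2$. Hence two
expressions of an element of $F_0$ as a sum of lines differ by replacing some
copies of $L_1+L_2$ by copies of $L'_1+L'_2$. It follows that there is a
homomorphism
\[
\sigma\colon F_0\to M,\qquad\sigma(L_i)=x_i,\quad\sigma(L'_j)=y_j .
\]

The elements $(m,X)$ of $M\oplus F$ will be called \emph{words}. Let $M'$ be the
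quotient of $M\oplus F$ by the equivalence relation generated by the
\emph{moves}
\begin{equation}\label{move}
(m,X+L)\longleftrightarrow(m+\sigma(L),X),\qquad L\text{ a line}.
\end{equation}
This relation is a congruence. Moves preserve the degree of the second
component, so elements of $M'$ have a degree. On words of degree $0$, moves also
preserve $m+\sigma(X)$. Therefore \emph{$M$ is identified with the set of
elements of degree $0$ in $M'$}. The letters form a refinement matrix for the
given equation, and $u$ is an order-unit of $M'$. No move applies to $(0,0)$,
because $M$ is conical and $\sigma(L)\ne0$ for all lines $L$. So $M'$ is conical.
We extend $\rho$ to $M'$ by choosing a refinement of
$\rho(x_1)+\rho(x_2)=\rho(y_1)+\rho(y_2)$ in $\Z^+$.

It is enough to check \eqref{arch} for the nonzero elements of $M$ and for the
letters. If $m\in M$ and $nm+a=u$ in $M'$, then $a$ has degree $0$, so $nm\le u$
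in $M$. If $e$ is a letter and $2ne+a=u$, let $(m,X)$ represent $a$. Then
$u=m+\sigma(X+2ne)$. In an expression of $X+2ne$ as a sum of lines, one of the
two lines $L$ containing $e$ occurs at least $n$ times, so $n\sigma(L)\le u$ in
$M$. In both cases $n$ is bounded.

\emph{Step 2: the index at a letter.} Let $e$ be a letter of rank $1$, and set
$C=\{a\in M'\mid e+a=u\}$. We claim that there is a map $\theta\colon C\to G$
such that
\begin{equation}\label{theta}
\theta(f+n)\,\theta(f+n')^{-1}=\chi(\sigma(L),n,n')
\end{equation}
whenever $L=e+f$ is a line, $n,n'\in M$, and $f+n,f+n'\in C$.

Permuting rows and columns changes at most the sign of the degree, so we may
assume that $e=e_{11}$. Put $z=x_1+x_2=y_1+y_2$. We first choose base points
$p_0,q_0\in M$. If $\rho(z)=1$ and $z\le u$, fix $r_0\in M$ with $z+r_0=u$ and put
\[
p_0=x_2+r_0,\qquad q_0=y_2+r_0 .
\]
Otherwise, let $p_0$ be any solution of $x_1+p_0=u$, if there is one, and let
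$q_0$ be any solution of $y_1+q_0=u$, if there is one.

Let $A$ be a word representing an element of $C$. It has rank $0$ and degree
$-1$. So it does not contain $e_{11}$, and it contains $e_{12}$ or $e_{21}$.

If $A$ contains $e_{12}$, deleting one copy of this letter leaves a word of
degree $0$, which represents some $p\in M$. Then $x_1+p=u$ and $\rho(x_1)=1$, and
we put $\theta(A)=\chi(x_1,p,p_0)$. Similarly, if $A$ contains $e_{21}$, deleting
one copy leaves a word representing some $q\in M$, and we put
$\theta(A)=\chi(y_1,q,q_0)$.

Suppose that both rules apply. As $A$ has degree $-1$ and does not contain
$e_{11}$, it contains $e_{22}$. Deleting $e_{12}+e_{21}+e_{22}$ from $A$ leaves
a word representing some $r\in M$ with $z+r=u$. In particular $\rho(z)=1$, so
the base points are those defined by $r_0$. We have $p=x_2+r$ and $q=y_2+r$, and
(I2) gives
\[
\chi(x_1,p,p_0)=\chi(z,r,r_0)=\chi(y_1,q,q_0).
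\]
So the two rules agree.

Next consider a move \eqref{move} between two words representing an element of
$C$. The word on the right contains $e_{12}$ or $e_{21}$, so $X$ does. Deleting
this letter from $X$ in both words leaves two words which still differ by a
move. Hence $\theta$ has the same value on the two original words. Thus $\theta$
is well defined on $C$, and \eqref{theta} follows from (I1).

\emph{Step 3: the index on $M'$.} A \emph{head} is an element of rank $1$ which
either belongs to $M$ or is a letter. Let $h$ be a head and let $a,b\in M'$
satisfy $h+a=h+b=u$. If $h\in M$, then $a,b\in M$, and we put
$\chi_h(a,b)=\chi(h,a,b)$. If $h$ is a letter, we put
$\chi_h(a,b)=\theta(a)\theta(b)^{-1}$, using the map $\theta$ chosen for $h$ in
Step 2.

A word $W=(m,X)$ of rank $1$ has a distinguished head $h$. This is $m$ if
$\rho(m)=1$, and it is the unique letter of rank $1$ in $X$ otherwise. Let
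$d\in M'$ be the class of the word obtained by deleting $h$ from $W$. If $W$
represents $w$ and $(w,a,b)$ is a triple of $M'$, define
\begin{equation}\label{ext}
\chi'(w,a,b)=\chi_h(d+a,d+b).
\end{equation}

We must show that this does not depend on $W$. It suffices to compare
$W=(m,X+L)$ with $W'=(m+\sigma(L),X)$. Exactly one of $m$, $X$ and $L$ has
rank~$1$.

If $X$ has rank $1$, then $W$ and $W'$ give the same $h$ and the same $d$.

In the other two cases, $a'=X+a$ and $b'=X+b$ lie in $M$, and the value given by
$W'$ is
\begin{equation}\label{value}
\chi(m+\sigma(L),a',b').
\end{equation}
If $m$ has rank $1$, the value given by $W$ is
$\chi(m,\sigma(L)+a',\sigma(L)+b')$. This equals \eqref{value} by (I2). If $L$
has rank $1$, write $L=e+f$ with $\rho(e)=1$. By \eqref{theta}, the value given
by $W$ is
\[
\chi_e(f+m+a',f+m+b')=\chi(\sigma(L),m+a',m+b'),
\]
which again equals \eqref{value} by (I2).

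So $\chi'$ is well defined. It extends $\chi$, and it satisfies (I1) because
each $\chi_h$ does. To prove (I2), let $(w+c,a,b)$ be a triple with $\rho(w)=1$.
Choose words $(m,X)$ for $w$ and $(n,Y)$ for $c$, and represent $w+c$ by
$(m+n,X+Y)$. If the head of $(m,X)$ is a letter, then \eqref{ext} gives
identical expressions for $\chi'(w+c,a,b)$ and $\chi'(w,c+a,c+b)$. If the head
is $m$, the two expressions are
\[
\chi(m+n,a'',b'')\qquad\text{and}\qquad\chi(m,n+a'',n+b''),
\]
where $a''=X+Y+a$ and $b''=X+Y+b$ lie in $M$. They agree by (I2) for $\chi$.
\end{proof}

A second, simpler operation will allow us to control the o-ideals.

\begin{lem}\label{compare}
Let $x,y$ be nonzero elements of rank $0$ in an indexed monoid $M$. Then there
is a morphism of indexed monoids $M\to M'$ such that the image of $x$ lies below
a multiple of the image of $y$.
\end{lem}

\begin{proof}
By \eqref{arch}, choose $n$ with $ny\not\le u$. Let $M'$ be the quotient of
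$M\oplus\Z^+$ by the moves
\[
(m+x,k+1)\longleftrightarrow(m+ny,k)\qquad(m\in M,\ k\in\Z^+),
\]
and put $\rho(m,k)=\rho(m)$. Then $x\le ny$ in $M'$, and $u$ is an order-unit of
$M'$.

If $v\le u$ in $M$, no move applies to $(v,0)$. Hence the elements below $u$,
and their decompositions as sums, are the same in $M'$ as in $M$. Conicality,
condition \eqref{arch}, and the definition of an index involve only these
elements and decompositions. So $M'$ is an indexed monoid with the same index.
\end{proof}

\begin{theor}\label{monoid}
Let $G$ be a nontrivial countable group. There is a ranked monoid
$(M_G,u,\rho)$ with the following properties.
\begin{enumerate}[(i)]
\item $M_G$ is a countable conical refinement monoid.
\item $M_G$ has an index $\chi$ which takes every value in $G$.
\item $M_G$ has exactly three o-ideals, namely $0$, $N=\rho^{-1}(0)$ and $M_G$.
\end{enumerate}
\end{theor}

\begin{proof}
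Starting with Lemma \ref{start}, we form a sequence of indexed monoids
$M_0\to M_1\to\cdots$ in which each step is given by Proposition \ref{refine} or
Lemma \ref{compare}. Every $M_k$ has countably many equations
$x_1+x_2=y_1+y_2$ and countably many pairs of nonzero elements of rank $0$.
Neither operation sends a nonzero element to zero. So we can arrange that the
image of each such equation and each such pair is treated at some later step.

Let $M_G$ be the direct limit. Any finite set of equations in $M_G$ holds at
some finite stage. Therefore $\rho$ and $\chi$ pass to the limit, and (i) and
(ii) hold. Moreover, every nonzero element of $N$ generates $N$ as an o-ideal.
We have $N\ne0$, since otherwise $\chi$ would be trivial.

It remains to show that an o-ideal $J\not\subseteq N$ equals $M_G$. By
refinement, every element of $M_G$ is a sum of elements below $u$. So $J$
contains an element $w$ of rank $1$ with $w+c=u$ for some $c\in N$. If
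$J\cap N\ne0$, then $N\subseteq J$, whence $u\in J$ and $J=M_G$.

Suppose that $J\cap N=0$, and let $(w',a,b)$ be any triple. No nonzero element
of $N$ lies below $w$. Refining $w+c=w'+a$ therefore gives $w'=w+d$ for some
$d\in N$. In a refinement of $w+(d+a)=w+(d+b)$, the two off-diagonal entries
lie in $N$ and below $w$, so they vanish. Thus $d+a=d+b$, and
\[
\chi(w',a,b)=\chi(w,d+a,d+b)=1 .
\]
This contradicts (ii).
\end{proof}

\section{The structure of division rings with a free quotient}

In this section $D$ is a division ring, $G$ is a nonabelian free group, and
$\varphi\colon D^\times\to G$ is an epimorphism. Put $T=\ker\varphi$. The centre
of $G$ is trivial, so $T$ contains all nonzero central elements of $D$. In
particular $-1\in T$.

We need some standard facts on free groups \cite[Chapter I]{LS}. The
centralizer of a nontrivial element is infinite cyclic, and it is its own
normalizer. Two elements which do not commute freely generate a free subgroup.
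We also use the theorem of Sch\"utzenberger \cite{Sch} that a nontrivial
commutator in a free group is not a proper power. Such a commutator therefore
generates its centralizer.

\begin{lem}\label{rigid}
If $x,y\in D^\times$ and $\varphi(x)\ne\varphi(y)$, then $x+y\ne0$ and
\[
\varphi(x+y)\in\{\varphi(x),\varphi(y)\}.
\]
\end{lem}

\begin{proof}
Since $-1\in T$, we have $x+y\ne0$. After multiplying by an inverse, it is
enough to prove that $\varphi(1+x)\in\{1,\varphi(x)\}$ for
$x\in D^\times\setminus T$.

Let $a$ generate the centralizer of $\varphi(x)$. As $1+x$ commutes with $x$,
we have $\varphi(x)=a^i$ and $\varphi(1+x)=a^j$ with $i\ne0$. Assume that
$j\ne0$; we will show that $i=j$.

Choose $g\in D^\times$ with $\varphi(g)\notin\langle a\rangle$, and put
$x'=gxg^{-1}$ and $b=\varphi(g)a\varphi(g)^{-1}$. Then $a$ and $b$ do not
commute, so they freely generate a free subgroup. For $k\ne0$ the element
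$a^{-k}b^k$ is a nontrivial commutator in $G$, and hence generates its
centralizer.

Now $x-x'=x(1-x^{-1}x')$ is nonzero, the factor $1-x^{-1}x'$ commutes with
$x^{-1}x'$, and $\varphi(x^{-1}x')=a^{-i}b^i$. The same reasoning applies to
$x-x'=(1+x)-(1+x')$, with $j$ in place of $i$. We obtain
\[
\varphi(x-x')\in a^i\langle a^{-i}b^i\rangle\cap a^j\langle a^{-j}b^j\rangle .
\]
The elements of the coset $a^k\langle a^{-k}b^k\rangle$ are the reduced words
\[
b^k(a^{-k}b^k)^m\qquad\text{and}\qquad a^k(b^{-k}a^k)^m\qquad(m\ge0)
\]
in $a$ and $b$. In each of them the first syllable has exponent $k$. So the two
cosets can meet only if $i=j$.
\end{proof}

\begin{cor}\label{groupalg}
Let $x,y\in D^\times$ be such that $\varphi(x)$ and $\varphi(y)$ do not commute.
Then $x$ and $y$ freely generate a free subgroup $H$ of $D^\times$, and $H$ is
linearly independent over the centre of $D$.
\end{cor}

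\begin{proof}
The elements $\varphi(x),\varphi(y)$ freely generate a free group. Hence so do
$x,y$, and $\varphi$ is injective on $H$. The terms of a linear combination of
distinct elements of $H$, with nonzero central coefficients, thus have pairwise
distinct images under $\varphi$. By Lemma \ref{rigid} and induction, a nonempty
sum of such terms is nonzero and has the same image as one of them.
\end{proof}

By a \emph{valuation} on $D$ we mean an epimorphism $v\colon D^\times\to\Gamma$
onto a totally ordered, not necessarily abelian, group such that
$v(x+y)\ge\min\{v(x),v(y)\}$ whenever $x$, $y$ and $x+y$ are nonzero. Suppose
that a subring $\OO$ of $D$ is invariant under inner automorphisms and contains
$z$ or $z^{-1}$ for every $z\in D^\times$. Then $D^\times\to D^\times/\OO^\times$
is a valuation, the positive cone being the image of $\OO\setminus\{0\}$.

\begin{theor}\label{valuation}
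The epimorphism $\varphi$ factors through a valuation $v\colon D^\times\to\Gamma$.
\end{theor}

\begin{proof}
Define
\begin{align*}
P&=\{x\in D^\times\setminus T\mid 1+x\in T\},\\
\OO&=\{z\in D\mid 1+zx\in T\text{ for all }x\in P\}.
\end{align*}
Both sets are invariant under inner automorphisms, and $0,1\in\OO$. For
$x\in D^\times\setminus T$, Lemma \ref{rigid} and the identity
$1+x^{-1}=x^{-1}(1+x)$ show that exactly one of $x$ and $x^{-1}$ lies in $P$. We
establish the required properties of $\OO$ in turn.

(a) \emph{$-P=P$, and hence $-\OO=\OO$.} Let $x\in P$. If $-x\notin P$, then
$\varphi(1-x)=\varphi(x)$, and so $\varphi(1-x^2)=\varphi(x)$. But Lemma
\ref{rigid} gives $\varphi(1-x^2)\in\{1,\varphi(x)^2\}$, a contradiction.

(b) \emph{$\OO\cap(D^\times\setminus T)=P$.} Let $x,y\in P$. Applying Lemma
\ref{rigid} to
\[
1-xy=(1+x)-x(1+y)=(1+y)-(1+x)y,
\]
we see that $1-xy\ne0$ and that its image lies in
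$\{1,\varphi(x)\}\cap\{1,\varphi(y)\}$. If this image is not $1$, then it equals
$\varphi(x)=\varphi(y)$. In that case $xy\notin T$, and Lemma \ref{rigid} puts
the image in $\{1,\varphi(x)^2\}$, which is absurd. So $1-xy\in T$. With (a),
this proves $P\subseteq\OO$. Conversely, if $z\in D^\times$ lies in neither $T$
nor $P$, then $x=-z^{-1}\in P$ and $1+zx=0$, so $z\notin\OO$.

(c) \emph{$1+\OO\subseteq\OO$.} For $x\in P$ put $\tilde x=x(1+x)^{-1}$. Then
$\tilde x\notin T$ and $1-\tilde x=(1+x)^{-1}\in T$, so $\tilde x\in P$ by (a).
For $z\in\OO$ we get
\[
1+(1+z)x=(1+z\tilde x)(1+x)\in T .
\]

(d) \emph{$\OO$ is closed under multiplication.} Put $Q=\OO\cap T$. By (b),
$\OO=\{0\}\cup P\cup Q$, and by definition
\[
Q=\{t\in T\mid tP\subseteq P\}.
\]
So $QQ\subseteq Q$ and $QP\subseteq P$. Since $P$ is invariant under
conjugation, also $PQ\subseteq P$. By (b) and (c) we have $1+P\subseteq Q$. Now
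let $x,y\in P$. Then $-\tilde x(1+y)\in P$, and therefore
\[
1-xy=(1+x)\bigl(1-\tilde x(1+y)\bigr)\in QQ\subseteq\OO .
\]
By (a) and (c), $xy=1-(1-xy)\in\OO$.

(e) \emph{If $z\in D^\times\setminus\OO$, then $z^{-1}\in\OO$.} This is clear
when $z\notin T$. If $z\in T$, there is $x\in P$ with $zx\notin P$. Then
$(zx)^{-1}\in P$, so $z^{-1}=x(zx)^{-1}\in\OO$ by (d).

(f) \emph{$\OO$ is closed under addition.} Let $z,z'\in\OO$ be nonzero. By (e)
we may assume that $z^{-1}z'\in\OO$. Then $z+z'=z(1+z^{-1}z')\in\OO$ by (c)
and (d).

Thus $D^\times\to D^\times/\OO^\times$ is a valuation. An element and its inverse
cannot both lie in $P$, so (b) gives $\OO^\times\subseteq T$. Hence $\varphi$
factors through this valuation.
\end{proof}

\section{The regular rings realizing $M_G$}

We can now prove the results announced in the Introduction.

\begin{theor}\label{main}
Let $G$ be a nontrivial countable group, and let $M_G$ be the countable conical
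refinement monoid of Theorem \ref{monoid}. Let $R$ be a von Neumann regular ring
with $\mon{R}\cong M_G$. Then $R$ has exactly one nonzero proper ideal $I$, and
$R/I\cong M_n(D)$ for some $n\ge1$ and some division ring $D$ such that
$D^\times$ maps onto $G$.
\end{theor}

\begin{proof}
Identify $\mon{R}$ with $M_G$, and let $U$ be a finitely generated projective
module with $[U]=u$. Since $u$ is an order-unit, $U$ is a generator. So
$S=\Endo_R(U)$ is a regular ring Morita equivalent to $R$, and there is an
isomorphism $\mon{S}\cong M_G$ taking $[S]$ to $u$. By Lemma \ref{large} and
Theorem \ref{indexhom}, $S$ has a factor division ring $D$ such that $D^\times$
maps onto $G$. The corresponding factor $R/I$ is Morita equivalent to $D$, and so
is a matrix ring over $D$.

The ideals of a regular ring correspond bijectively to the o-ideals of its
monoid, and $I$ corresponds to $N=\rho^{-1}(0)$. The statement on ideals now
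follows from Theorem \ref{monoid}(iii).
\end{proof}

\begin{theor}\label{mainfree}
Let $G$ be the free group of rank two, and let $R$ and $D$ be as in Theorem
\ref{main}. Denote by $Z$ the centre of $D$.
\begin{enumerate}[(i)]
\item $D$ has a valuation whose value group maps onto $G$.
\item $D$ contains a copy of the group algebra $Z[G]$.
\item If $D$ is the classical right quotient ring of a subring $A$, then $A$
contains two elements which freely generate a free $Z$-subalgebra of $D$.
\end{enumerate}
In particular, there is a countable conical refinement monoid which is not
isomorphic to $\mon{R}$ for any regular ring $R$ whose simple Artinian factors
are finite-dimensional over their centres.
\end{theor}

\begin{proof}
Let $\varphi\colon D^\times\to G$ be the epimorphism given by Theorem
\ref{main}. Parts (i) and (ii) follow from Theorem \ref{valuation} and Corollary
\ref{groupalg}. In (iii), the set $\varphi(A\setminus\{0\})$ generates $G$. So it
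contains two elements which do not commute, and Corollary \ref{groupalg} applies
again. The last assertion follows from (ii).
\end{proof}

Part (iii) shows, for instance, that $D$ is not the quotient division ring of a
domain of finite Gelfand--Kirillov dimension over a field. Allowing rings
without a unit does not avoid the obstruction. If $R$ is a non-unital regular
ring with $\mon{R}\cong M_G$, both theorems apply to the unital regular ring
$eM_k(R)e$, where $e\in M_k(R)$ is an idempotent of class $u$.

Recall that a monoid is \emph{separative} if $2a=a+b=2b$ implies $a=b$.
Equivalently, $a+c=b+c$ implies $a=b$ whenever $c\le na$ and $c\le nb$ for some
$n$ \cite[Lemma 2.1]{agop}. The monoids realized in \cite{AB}, \cite{ABP} and
\cite{ABCPV} are separative, and our last result explains why the obstruction
does not appear there. It is a monoid counterpart of the lifting theorem of
\cite{Perera}.

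\begin{prop}\label{nonsep}
The values of an index on a separative ranked refinement monoid commute with
each other. In particular, $M_G$ is not separative if $G$ is nonabelian.
\end{prop}

\begin{proof}
Let $(w,a,b)$ and $(w',a',b')$ be triples. Refining $w+b=w'+a'$, we get
\[
w=z+c,\qquad b=c'+y,\qquad w'=z+c',\qquad a'=c+y .
\]
Here $\rho(z)=1$ and $c+b=c'+a'$. By (I1) and (I2), \emph{every} index $\chi$
satisfies
\[
\chi(z,c+a,c'+b')=\chi(w,a,b)\,\chi(w',a',b').
\]
Also, interchanging the last two entries of a triple inverts the value of every
index.

Now let $g,h$ be values of a given index $\chi$. By the above, there is a triple
$(w,a,b)$ on which $\chi$ takes the value $ghg^{-1}h^{-1}$ and on which the
abelian index of Example \ref{classical} vanishes. Thus $a+c=b+c$ for some $c$
of rank $0$. Write $c=c_1+\dots+c_n$ with $c_i\le u$.

Since $c_1\le w+a$, refinement gives $w=w_1+d$ with $d\le c_1\le d+a$. Replacing
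$(w,a,b)$ by $(w_1,d+a,d+b)$ preserves the value of $\chi$ and the equation
$a+c=b+c$, and it makes $c_1\le a$. Repeating this for each $c_i$, and then with
$b$ in place of $a$, we may assume that $c\le na$ and $c\le nb$. Separativity
gives $a=b$, and so $ghg^{-1}h^{-1}=1$.
\end{proof}

\begin{remark}
Theorem \ref{main} does not by itself show that $M_G$ is unrealizable, for any
choice of $G$. Indeed, let $F$ be a free group mapping onto $G$, endowed with a
two-sided invariant total order, and let $K$ be a field. The Mal'cev--Neumann
series form a division ring $K((F))$ \cite[\S14]{Lam}, and taking the least
element of the support is an epimorphism $K((F))^\times\to F$. So the
restrictions on $D$ can be met in every characteristic. We do not know whether
such a division ring can be a factor of a regular ring realizing $M_G$. For $G$
free of rank two, either $M_G$ is a counterexample to the Realization Problem,
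or the solution of the problem must produce noncommutatively valued division
rings as in Theorem \ref{mainfree}.
\end{remark}

\end{document}
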